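\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sO}{\mathsf O}
\newcommand{\sS}{\mathsf S}
\newcommand{\sV}{\mathsf V}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bmm}{{\boldsymbol m}}
\newcommand{\scri}{\Im^+}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The modular Hamiltonian of deformed light cones:\\ a proof by explicit bulk sources}
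\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small
\noindent{\bf Abstract}. We consider the conformally coupled massless scalar field on a four-dimensional spacetime conformal to Minkowski. Dappiaggi, Morinelli, Morsella and Ranallo have shown that the modular Hamiltonian of the deformed cone $\sV_C$, attached to a continuous cut $C$ of future null infinity, is a direct integral of modular Hamiltonians of the $U(1)$-current. The difficulty lies in proving that $\sV_C$ and the half-strip $\sS_C$ above the cut have the same standard subspace. We give a short constructive proof. For every test function on $\sS_C$ we write down test functions on $\sV_C$ whose radiation fields converge to it in the one particle norm. The verification consists of a change of variables and dominated convergence. We then recover the whole theorem, for all continuous cuts and including the half-sided modular inclusions, from the Bisognano--Wichmann property of the current on a half-line.

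\normalsize
\bigskip
\tableofcontents

\section{Introduction}

In quantum field theory, entropy and energy are linked by the modular Hamiltonians of local algebras. These operators are known explicitly in few cases, most of which come from a spacetime symmetry preserving the region. Regions bounded by a cut of a null hypersurface provide an infinite dimensional family of further examples. Their modular Hamiltonians were described by Casini, Test\'e and Torroba \cite{CTT}, and a rigorous treatment for free fields on a null plane is due to Morinelli, Tanimoto and Wegener \cite{MTW}. Nested cuts give rise to half-sided modular inclusions, on which the proof of the quantum null energy condition (QNEC) in \cite{CF} is based.

In an asymptotically flat spacetime the natural null hypersurface is future null infinity $\scri\simeq\RR\times\bS^2$, onto which the observables of a conformally coupled scalar field can be mapped \cite{DMP}. For backgrounds conformal to Minkowski, Dappiaggi, Morinelli, Morsella and Ranallo \cite{DMMR} attach to each continuous function $C$ on $\bS^2$ a half-strip $\sS_C\subset\scri$ and a deformed cone $\sV_C$ in the bulk. Their main theorem \cite[Thm.~4.14]{DMMR} computes the modular Hamiltonian of the one particle real subspace $N(\sV_C)$. It rests on the equality of this subspace with its boundary counterpart,
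\begin{equation}\label{eq:intro}
N(\sV_C)=H(\sS_C).
\end{equation}

The proof of \eqref{eq:intro} in \cite{DMMR}, which is the only one we know of, has two stages. Ordinary light cones are treated first. This requires the result of Buchholz, D'Antoni and Longo that the algebra of a light cone is generated by the derivatives of the field along a timelike half-line \cite[Lemma~8.2]{BDL}, and the result of Guido, Longo and Wiesbrock that the $U(1)$-current and its derivatives have the same half-line subspaces \cite{GLW}. These are combined with the density of polynomials on $\bS^2$ in a fibrewise orthogonality argument. General cuts are then reached through a covering lemma and a partition of unity.

Here both stages are replaced by one formula. Given a test function $\psi$ on $\sS_C$, we place $\partial_u\psi$ on a distant spherical shell:
\[
f_\lambda(t,r\bmm)=\frac{\rho(r/\lambda)}{2\pi\lambda r}\,(\partial_u\psi)(t-r,\bmm),\qquad r>0,\quad\bmm\in\bS^2,
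\]
where $\rho$ is a bump function of integral one. For large $\lambda$ this source is supported in $\sV_C$. At each frequency, its radiation field is the convolution of $\psi$ with an approximate identity on the sphere, and \eqref{eq:intro} follows. Neither of the two results just quoted is needed, nor any other form of the timelike tube theorem, and all cuts are handled at once. In the modular part of the theorem, a direct calculation also replaces the structure theorem for half-sided modular inclusions.

Smearings of this type come from scattering theory. Buchholz \cite{Bu} defined asymptotic massless fields by averaging spherical means of time derivatives, and Duch and Herdegen \cite{DH} studied null asymptotes of fields smeared in retarded time and direction over large timelike cylinders. Our contribution is the observation that such a smearing respects an arbitrary continuous cut, and thus proves \eqref{eq:intro} directly. The reduction to a constant cut by direction dependent translations is taken from \cite{MTW,DMMR}. The three preparatory Lemmas \ref{lem:radon}, \ref{lem:cone} and \ref{lem:strip} correspond to \cite[Lemma~4.7, Lemma~4.11, Cor.~4.6]{DMMR}. We prove them in full, so that only definitions are imported from that paper.

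Sections \ref{sec:prel} and \ref{sec:fields} fix the setting and state the classical facts that we use. Section \ref{sec:main} contains the proof, whose new step is Proposition \ref{prop:main}, and the main result, Theorem \ref{thm:main}. A brief outlook closes the paper.

\section{Preliminaries}\label{sec:prel}

Throughout, the spaces $\cC^0$ and $\cC_0^\infty$ consist of real valued functions, $\RR_+=(0,\infty)$, and $d\bn$ is the area measure of the unit sphere $\bS^2$.

\subsection{Standard subspaces}\label{sec:standard}

A closed real subspace $H$ of a complex Hilbert space is \emph{standard} if $H\cap iH=\{0\}$ and $H+iH$ is dense. Its modular conjugation and modular operator are defined by the polar decomposition $J_H\Delta_H^{1/2}$ of the map $h+ik\mapsto h-ik$, $h,k\in H$, and $\log\Delta_H$ is its \emph{modular Hamiltonian}. We need two basic facts, see \cite{Lo08}.
\begin{enumerate}
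\item[(S1)] The map $H\mapsto(J_H,\Delta_H)$ is a bijection onto the pairs formed by an antiunitary involution $J$ and a positive, injective, self-adjoint $\Delta$ with $J\Delta J=\Delta^{-1}$. Its inverse is $(J,\Delta)\mapsto\ker(1-J\Delta^{1/2})$.
\item[(S2)] One has $\Delta_H^{is}H=H$ for $s\in\RR$. If $U$ is unitary, then $UH$ is standard and $\Delta_{UH}=U\Delta_HU^*$.
\end{enumerate}
An inclusion $H_2\subset H_1$ of standard subspaces is \emph{half-sided modular} if $\Delta_{H_1}^{-is}H_2\subset H_2$ for all $s\geq0$.

\subsection{The $U(1)$-current}

Let $\cH^{(1)}=L^2(\RR_+,E\,dE)$. We regard $h\in\cC_0^\infty(\RR)$ as a vector of $\cH^{(1)}$ through its Fourier transform $\hat h(E)=(2\pi)^{-1/2}\int h(u)e^{iEu}du$, and we write $H^{(1)}(I)$ for the closure of $\cC_0^\infty(I)$, where $I$ is an open interval. Let $P$ be the multiplication by $E$. Then $e^{icP}h=h(\cdot-c)$, so that
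\begin{equation}\label{eq:halfline}
H^{(1)}(c,+\infty)=e^{icP}K,\qquad K:=H^{(1)}(\RR_+).
\end{equation}
The only further fact that we use about this model is the \emph{Bisognano--Wichmann property}, see \cite{Lo08} or \cite[Sect.~2.4]{MTW}: the subspace $K$ is standard and $\Delta_K^{is}h=h(e^{2\pi s}\,\cdot)$. Equivalently,
\begin{equation}\label{eq:BW}
(\Delta_K^{is}\xi)(E)=e^{-2\pi s}\xi(e^{-2\pi s}E),\qquad \xi\in\cH^{(1)}.
\end{equation}
From this formula one reads off
\begin{equation}\label{eq:comm}
\Delta_K^{is}\,e^{icP}\,\Delta_K^{-is}=e^{ie^{-2\pi s}cP},\qquad c,s\in\RR.
\end{equation}

\subsection{Spacetimes conformal to Minkowski}

Let $(M,g)=(\RR^4,\chi^2\eta)$, where $\eta$ is the Minkowski metric and $\chi>0$ is smooth. We recall its conformal embedding in the Einstein universe $\tM=\RR\times\bS^3$, see \cite[Ch.~11]{Wald}. A point of $\tM$ is written $(T,R,\bmm)$, where $R\in[0,\pi]$ is the distance from a pole of $\bS^3$ and $\bmm\in\bS^2$. Then $M=\{|T|+R<\pi\}$, with Cartesian coordinates
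\begin{equation}\label{eq:coord}
t=\frac{\sin T}{\cos T+\cos R},\qquad \bx=\frac{\sin R}{\cos T+\cos R}\,\bmm .
\end{equation}
The set $\{T+R=\pi\}$ consists of the point $i^+$, where $R=0$, the point $i^0$, where $R=\pi$, and \emph{future null infinity} $\scri$. The point $(\pi-R,R,\bn)\in\scri$ has Bondi coordinates $(u,\bn)$, with $u=\cot R$. It is the limit as $r\to\infty$ of the points $(t,\bx)=(u+r,r\bn)$ of $M$.

All causal notions refer to $\tM$. The point $(T',R',\bn)$ lies in the causal future $J^+$ of $(T,R,\bmm)$ if and only if
\begin{equation}\label{eq:causal}
T'-T\geq d,\qquad\text{where}\quad \cos d=\cos R\cos R'+\sin R\sin R'\;\bmm\cdot\bn .
\end{equation}
Here $d\in[0,\pi]$ is the distance in $\bS^3$, so that $|R-R'|\leq d\leq R+R'$. In particular $T+R$ does not decrease towards the causal future, and the causal future of a compact set is closed. For $\sO\subset\tM$, the \emph{causal complement} $\sO'$ is the interior of $\tM\setminus(J^+(\sO)\cup J^-(\sO))$.

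\section{Quantum fields on $\scri$ and on $M$}\label{sec:fields}

The theorem concerns the one particle structure only, so we describe the two theories at this level. The definitions are those of \cite{DMP,DMMR}.

\subsection{Scalar field on $\scri$}

The one particle space of the BMS invariant vacuum is
\[
\cH=L^2(\RR_+\times\bS^2,E\,dE\,d\bn)=L^2(\bS^2;\cH^{(1)}).
\]
A function $\psi\in\cC_0^\infty(\scri)$ is identified with the vector $\hat\psi(E,\bn)$, its Fourier transform in $u$. For an open set $\sO\subset\scri$, we let $H(\sO)$ be the closure of $\cC_0^\infty(\sO)$ in $\cH$. As usual, $\int^\oplus_{\bS^2}A_\bn\,d\bn$ denotes the operator $\xi(\bn)\mapsto A_\bn\xi(\bn)$ on its maximal domain in $\cH$.

\subsection{Conformally coupled scalar field on $M$}

Let $\cG$ be the causal propagator of the conformally coupled wave operator on $(M,g)$. Conformal covariance \cite[Lemma~2.2]{Pin} gives $\cG f=\chi^{-1}\cG_0(\chi^3f)$, where
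\begin{equation}\label{eq:G}
(\cG_0f)(t,\by)=\kappa\int_{\RR^3}\frac{f(t-|\by-\bx|,\bx)-f(t+|\by-\bx|,\bx)}{|\by-\bx|}\,d\bx
\end{equation}
is the Minkowski propagator. The value of the real constant $\kappa\neq0$ will be irrelevant.

The \emph{bulk-to-boundary map} $\Upsilon_M$ sends $f\in\cC_0^\infty(M)$ to the boundary value on $\scri$ of $\Omega^{-1}\cG f$, where $\Omega=2\chi^{-1}(1+(t+|\bx|)^2)^{-1/2}$ is the conformal factor of the Bondi frame. In other words,
\begin{equation}\label{eq:Ups}
(\Upsilon_Mf)(u,\bn)=\lim_{r\to\infty}r\,\cG_0(\chi^3f)(u+r,r\bn).
\end{equation}
For an open set $\sO\subset M$, the real subspace $N(\sO)$ is the closure of $\Upsilon_M\cC_0^\infty(\sO)$ in $\cH$.

\begin{lemma}\label{lem:radon}
For $f\in\cC_0^\infty(M)$ set $(\cR f)(u,\bn):=\int_{\RR^3}f(u+\bn\cdot\bx,\bx)\,d\bx$. Then $N(\sO)$ is the closure of $\cR\,\cC_0^\infty(\sO)$.
\end{lemma}

\begin{proof}
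Put $(t,\by)=(u+r,r\bn)$ in \eqref{eq:G}. The second term vanishes for large $r$. Moreover $r-|r\bn-\bx|\to\bn\cdot\bx$ and $r/|r\bn-\bx|\to1$, uniformly for $\bx$ in compact sets. Hence \eqref{eq:Ups} gives $\Upsilon_Mf=\cR(\kappa\chi^3f)$. Multiplication by $\kappa\chi^3$ is a bijection of $\cC_0^\infty(\sO)$.
\end{proof}

\section{Modular Hamiltonian for deformed cones}\label{sec:main}

\subsection{Regions in $M$ and $\scri$}

\begin{definition}
The \emph{half-strip} and the \emph{deformed cone} of $C\in\cC^0(\bS^2)$ are
\[
\sS_C:=\{(u,\bn)\in\scri:\ u>C(\bn)\},\qquad \sV_C:=\sS_C''\cap M .
\]
\end{definition}

We first express $\sV_C$ in Cartesian coordinates. After this, $\tM$ plays no role in the proof.

\begin{lemma}\label{lem:cone}
$\sV_C=\{(t,\bx)\in M:\ t-\bx\cdot\bn>C(\bn)\text{ for all }\bn\in\bS^2\}$.
\end{lemma}

\begin{proof}
Let $x=(T,R,\bmm)\in M$ have Cartesian coordinates $(t,\bx)$. By \eqref{eq:causal}, $i^0\notin J^+(x)$. For a point $(\pi-R',R',\bn)\in\scri$, put $u=\cot R'$ and $\tau=\pi-R'-T$. Equations \eqref{eq:coord} and \eqref{eq:causal} give
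\[
2\sin\tfrac{\tau+d}2\,\sin\tfrac{\tau-d}2=\cos d-\cos\tau=\sin R'\,(\cos T+\cos R)\,(u-t+\bx\cdot\bn).
\]
Since $0<\pi-T-R\leq\tau+d\leq\pi-T+R<2\pi$, the first sine is positive and $|\tau-d|<2\pi$. Therefore
\begin{equation}\label{eq:shadow}
(u,\bn)\in J^+(x)\iff u\geq t-\bx\cdot\bn .
\end{equation}

Assume that $t-\bx\cdot\bn>C(\bn)$ for all $\bn$, and let $y$ be causally related to $x$. If $T+R<\pi$ at $y$, then $y$ is in the timelike past of $i^+\in\overline{\sS_C}$, so $y\in J^-(\sS_C)$. Otherwise $y\in J^+(x)$, and a causal curve from $x$ to $y$ meets $\{T+R=\pi\}$. By \eqref{eq:shadow} it does so in $\sS_C\cup\{i^+\}\subset J^+(\sS_C)$, so $y\in J^+(\sS_C)$. In both cases $y\notin\sS_C'$. As the assumption on $x$ is an open condition, $x\in\sS_C''$.

Assume instead that $u:=t-\bx\cdot\bn<C(\bn)$ for some $\bn$. Then $z:=(u,\bn)$ belongs to $J^+(x)$. By \eqref{eq:causal}, causally related points of $\scri$ have the same angular coordinate. Thus $z$ lies outside the causal future $F$ of the compact set $\overline{\sS_C}=\{u\geq C\}\cup\{i^+\}$. Increasing slightly the coordinate $T$ of $z$, we obtain a point of $J^+(x)$ in the open set $\{T+R>\pi\}\setminus F$, which is contained in $\sS_C'$. Hence $x\notin\sS_C''$. This proves that $t-\bx\cdot\bn\geq C(\bn)$ on $\sV_C$, and the inequality is strict because $\sV_C$ is open.
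\end{proof}

\subsection{One particle net on $\scri$}

For $C\in\cC^0(\bS^2)$, let $T_C$ be the unitary operator of multiplication by $e^{iEC(\bn)}$ on $\cH$.

\begin{lemma}\label{lem:strip}
One has $H(\sS_0)=L^2(\bS^2;K)$ and $H(\sS_C)=T_CH(\sS_0)$.
\end{lemma}

\begin{proof}
The closed real subspace $L^2(\bS^2;K)$ contains $\cC_0^\infty(\sS_0)$, and the products $a(u)b(\bn)$ with $a\in\cC_0^\infty(\RR_+)$, $b\in\cC_0^\infty(\bS^2)$ are total in it. This is the first equality.

Let $B,C\in\cC^0(\bS^2)$ and $\psi\in\cC_0^\infty(\sS_B)$, and choose smooth functions $C_j\to C$ uniformly. For large $j$ the function $T_{C_j}\psi=\psi(u-C_j(\bn),\bn)$ lies in $\cC_0^\infty(\sS_{B+C})$, and $T_{C_j}\psi\to T_C\psi$ by dominated convergence. Hence $T_CH(\sS_B)\subset H(\sS_{B+C})$. Applying this to the pairs $(0,C)$ and $(C,-C)$ gives the second equality.
\end{proof}

\subsection{One particle net on $M$}

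We come to the main step. Fix $\rho\in\cC_0^\infty((1,2))$ with $\int\rho=1$. For $\psi\in\cC_0^\infty(\scri)$ and $\lambda>0$, define $f_\lambda\in\cC_0^\infty(M)$ by
\begin{equation}\label{eq:source}
f_\lambda(t,r\bmm):=\frac{\rho(r/\lambda)}{2\pi\lambda r}\,(\partial_u\psi)(t-r,\bmm),\qquad r>0,\quad\bmm\in\bS^2,
\end{equation}
and $f_\lambda(t,0):=0$.

\begin{proposition}\label{prop:main}
Let $C\in\cC^0(\bS^2)$ and $\psi\in\cC_0^\infty(\sS_C)$. Then
\begin{itemize}
\item[(a)] $\supp f_\lambda\subset\sV_C$ for all sufficiently large $\lambda$;
\item[(b)] $\cR f_\lambda\to\psi$ in $\cH$ as $\lambda\to\infty$.
\end{itemize}
Consequently $N(\sV_C)=H(\sS_C)$.
\end{proposition}

\begin{proof}
(a) Every point of $\supp f_\lambda$ has the form $(u+r,r\bmm)$ with $(u,\bmm)\in\supp\psi$ and $r\geq\lambda$. By Lemma \ref{lem:cone}, it lies in $\sV_C$ if, for all $\bn\in\bS^2$,
\begin{equation}\label{eq:supp}
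u+r(1-\bn\cdot\bmm)>C(\bn).
\end{equation}
For each $r$, this inequality defines an open subset of the compact space $\supp\psi\times\bS^2$, and these subsets increase with $r$. They cover the space: if $\bn=\bmm$, then \eqref{eq:supp} holds because $\supp\psi\subset\sS_C$, and if $\bn\neq\bmm$, it holds for large $r$. Hence for all large $r$ it holds on the whole space.

(b) In polar coordinates $\bx=r\bmm$,
\[
(\cR f_\lambda)(u,\bn)=\frac1{2\pi}\int_{\bS^2}\int_0^\infty\frac r\lambda\,\rho\Big(\frac r\lambda\Big)\,(\partial_u\psi)\big(u-r(1-\bn\cdot\bmm),\bmm\big)\,dr\,d\bmm .
\]
The Fourier transform in $u$ of the last factor is $-iE\,e^{iEr(1-\bn\cdot\bmm)}\hat\psi(E,\bmm)$. In terms of the Schwartz function $k(\sigma):=\int\rho(r)e^{ir\sigma}dr$, which satisfies $k(0)=1$, we thus have
\[
\widehat{\cR f_\lambda}(E,\bn)=-\frac{\lambda E}{2\pi}\int_{\bS^2}k'\big(\lambda E(1-\bn\cdot\bmm)\big)\,\hat\psi(E,\bmm)\,d\bmm .
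\]
Fix $E>0$ and $\bn$. For $z\in[0,2]$, let $\mu(z)$ be the mean of $\hat\psi(E,\cdot)$ over the circle $\{\bmm:1-\bn\cdot\bmm=z\}$. This function is continuous and $\mu(0)=\hat\psi(E,\bn)$. Since $d\bmm=dz\,d\varphi$, with $\varphi$ the azimuth around $\bn$, the substitution $\sigma=\lambda Ez$ yields
\begin{equation}\label{eq:key}
\widehat{\cR f_\lambda}(E,\bn)=-\int_0^{2\lambda E}k'(\sigma)\,\mu\Big(\frac{\sigma}{\lambda E}\Big)\,d\sigma .
\end{equation}
By dominated convergence, the right hand side tends to $-\mu(0)\int_0^\infty k'=\hat\psi(E,\bn)$. Moreover, its modulus is at most $\|k'\|_{L^1}\max_\bmm|\hat\psi(E,\bmm)|$. This is a bounded, rapidly decreasing function of $E$, independent of $\lambda$ and $\bn$. Hence the convergence holds in $L^2(\RR_+\times\bS^2,E\,dE\,d\bn)$.

By (a), (b) and Lemma \ref{lem:radon}, $H(\sS_C)\subset N(\sV_C)$. Conversely, if $f\in\cC_0^\infty(\sV_C)$, then $\cR f$ is smooth and supported in the compact set $\{(t-\bx\cdot\bn,\bn):(t,\bx)\in\supp f,\ \bn\in\bS^2\}$. This set lies in $\sS_C$ by Lemma \ref{lem:cone}, so $N(\sV_C)\subset H(\sS_C)$.
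\end{proof}

\subsection{The modular Hamiltonian}

We can now prove \cite[Thm.~4.14]{DMMR}. The sum of unbounded operators in the statement is essentially self-adjoint, as the proof shows, and stands for its closure.

\begin{theorem}\label{thm:main}
For every $C\in\cC^0(\bS^2)$, the subspace $N(\sV_C)=H(\sS_C)$ is standard and
\begin{align}
\log\Delta_{N(\sV_C)}=\log\Delta_{H(\sS_C)}
&=\int_{\bS^2}^\oplus\log\Delta_{H^{(1)}(C(\bn),+\infty)}\,d\bn\label{eq:main1}\\
&=\int_{\bS^2}^\oplus\big(\log\Delta_{H^{(1)}(\RR_+)}+2\pi C(\bn)P\big)\,d\bn .\label{eq:main2}
\end{align}
If $C_1,C_2\in\cC^0(\bS^2)$ and $C_1\leq C_2$, then $N(\sV_{C_2})\subset N(\sV_{C_1})$ is a half-sided modular inclusion.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:main}, we may work with $H(\sS_C)$ throughout. Let $J$ and $\Delta$ be the operators on $\cH=L^2(\bS^2;\cH^{(1)})$ which act as $J_K$ and $\Delta_K$ in every fibre. They form a pair as in (S1). A vector $\xi\in\cH$ is fixed by $J\Delta^{1/2}$ if and only if $\xi(\bn)\in K$ almost everywhere. Here the domain condition is automatic, because $\|\Delta_K^{1/2}h\|=\|h\|$ for $h\in K$. By (S1) and Lemma \ref{lem:strip}, $H(\sS_0)$ is therefore standard with modular operator $\Delta$. By (S2), $H(\sS_C)=T_CH(\sS_0)$ is standard as well, and
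\[
\log\Delta_{H(\sS_C)}=T_C(\log\Delta)T_C^*=\int_{\bS^2}^\oplus e^{iC(\bn)P}(\log\Delta_K)e^{-iC(\bn)P}\,d\bn .
\]
In view of \eqref{eq:halfline} and (S2), this is \eqref{eq:main1}.

Next, for $c\in\RR$, Equations \eqref{eq:halfline} and \eqref{eq:comm} give
\[
\Delta_{H^{(1)}(c,+\infty)}^{is}=e^{i(1-e^{-2\pi s})cP}\,\Delta_K^{is}.
\]
By \eqref{eq:BW}, this group preserves the dense space of complex smooth functions of $E$ with compact support in $\RR_+$. On that space it is strongly differentiable, with derivative $i(\log\Delta_K+2\pi cP)$ at $s=0$. A dense invariant subspace of the domain of the generator of a unitary group is a core \cite[Thm.~VIII.11]{RS}. Hence the symmetric operator $\log\Delta_K+2\pi cP$ has closure $\log\Delta_{H^{(1)}(c,+\infty)}$, which proves \eqref{eq:main2}.

Finally, \eqref{eq:comm} implies $\Delta^{-is}T_B=T_{e^{2\pi s}B}\,\Delta^{-is}$ for $B\in\cC^0(\bS^2)$. Since $\Delta^{-is}$ preserves $H(\sS_0)$,
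\[
\Delta_{H(\sS_{C_1})}^{-is}H(\sS_{C_2})=T_{C_1}\Delta^{-is}\,T_{C_2-C_1}H(\sS_0)=H\big(\sS_{C_1+e^{2\pi s}(C_2-C_1)}\big).
\]
If $C_1\leq C_2$ and $s\geq0$, the last half-strip is contained in $\sS_{C_2}$, and $\sS_{C_2}\subset\sS_{C_1}$. Thus the inclusion is half-sided modular.
\end{proof}

\begin{remark}
The QNEC for coherent states follows as in \cite{DMMR}, and we claim no simplification of this step. Normalize the Weyl operators so that $W(\xi)$ has vacuum expectation $e^{-\|\xi\|^2/2}$. On the second quantization algebra of $H^{(1)}(c,+\infty)$, the entropy of the coherent state of $h\in\cC_0^\infty(\RR)$ relative to the vacuum is $\pi\int_c^\infty(u-c)h'(u)^2du$ \cite{Lo20}. For a direct integral of standard subspaces, this relative entropy is the integral of those of the fibres \cite[Lemma~5.1]{MTW}. By Lemma \ref{lem:strip} and Proposition \ref{prop:main}, the fibres of $N(\sV_C)$ are $H^{(1)}(C(\bn),+\infty)$. So the relative entropy in $\sV_C$ of the coherent state of $\psi=\Upsilon_Mf$ is
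\[
S(C)=\pi\int_{\bS^2}\int_{C(\bn)}^\infty(u-C(\bn))\,(\partial_u\psi)^2(u,\bn)\,du\,d\bn .
\]
For $A\in\cC^0(\bS^2)$, differentiation under the integral sign gives
\[
\frac{d^2}{ds^2}S(C+sA)=\pi\int_{\bS^2}A(\bn)^2\,(\partial_u\psi)^2\big(C(\bn)+sA(\bn),\bn\big)\,d\bn\ \geq\ 0 .
\]
\end{remark}

\section{Outlook}

The sources \eqref{eq:source} do not depend on the cut, which only determines how large $\lambda$ has to be. As $\lambda\to\infty$, their supports eventually lie in any given neighbourhood of $\supp\psi$ in $\tM$. The proof of Proposition \ref{prop:main}(b) therefore also shows that $H(\sO\cap\scri)\subset N(\sO\cap M)$ for every open set $\sO\subset\tM$. Since the construction takes place near $\scri$, it may be useful on more general asymptotically flat backgrounds, a problem raised in \cite{DMMR}. There the exact formula of Lemma \ref{lem:radon} would have to be replaced by an asymptotic estimate, which we have not attempted.

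\end{document}
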